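\documentclass{amsart}

\usepackage{amssymb,amsfonts}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\yy}{\mathbf{y}}
\newcommand{\zz}{\mathbf{z}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\les}{\preccurlyeq}
\newcommand{\dint}{\,\mathrm{d}}
\newcommand{\SL}{\operatorname{SL}_n(\R)}
\newcommand{\ASL}{\operatorname{ASL}_n(\R)}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem*{standing}{Standing Assumptions}

\numberwithin{equation}{section}

\title[A short proof of the Kleinbock--Skenderi theorem]{A short proof of the Kleinbock--Skenderi theorem \\ on generic homogeneous functions}
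\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kleinbock and Skenderi determined how fast the values of a generic nonsingular homogeneous function $\R^n\to\R^\ell$ at integer points approach a given target. They obtained an integral criterion for asymptotic approximation and a sufficient condition for uniform approximation. We give a short proof of both statements, for every group of Siegel and Rogers type. It consists of Markov's inequality, one comparison of norms, and one volume estimate on a spherical shell. The proof also shows that the approximating function need only be nonincreasing, and that a single conull set serves all norms.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{intro}

By Margulis's solution \cite{Mar} of the Oppenheim Conjecture, an irrational, indefinite, nondegenerate quadratic form in $n\ge 3$ variables takes a dense set of values on $\Z^n$. Good rates for this density are hard to obtain for an individual form, but much is known for a \textit{generic} element of an $\SL$-orbit. Ghosh--Gorodnik--Nevo \cite{GGN} approached the generic problem through ergodic theorems, and Athreya--Margulis \cite{AM18} through the mean and variance of lattice point counts. The latter method led to the following result of Kelmer--Yu, which Bandi--Ghosh--Han \cite{BGH} extended to certain systems of forms.

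\begin{thm}[{\cite[Corollary 2]{KY}}]
Let $f(\xx)=x_1^d+\dots+x_p^d-x_{p+1}^d-\dots-x_n^d$, where $d\ge2$ is even and $1\le p<n$. Fix $\xi\in\R$ and $0<s<n-d$. For almost every $g\in\SL$, the system $|f(g\vv)-\xi|\le T^{-s}$, $0<\|\vv\|\le T$ has a solution $\vv\in\Z^n$ for all large $T$.
\end{thm}

Kleinbock and Skenderi allowed far more general functions $f$ and rates of approximation, first for the target zero \cite{KS1} and then for arbitrary targets \cite{KS2}. Our aim is to give a simpler proof of the main theorem of \cite{KS2}. We begin with its terminology.

Fix integers $n\ge2$ and $\ell\ge1$. We write $\N=\{1,2,\dots\}$, $m$ for Lebesgue measure, and $\|\cdot\|$ for the Euclidean norm. The sets of nonzero and of primitive integer vectors are $\Z^n_{\ne0}$ and $\Z^n_{\rm pr}$. On $\R^\ell$, both the absolute value $|\yy|$ and the inequality $\yy\les\yy'$ are understood coordinatewise. The symbols $\ll$ and $\asymp$ denote one-sided and two-sided inequalities up to positive constant factors.

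\begin{defn}
Let $f:\R^n\to\R^\ell$ and $\psi:\R_{\ge0}\to(\R_{>0})^\ell$ be functions, $\nu$ a norm on $\R^n$, and $\PP\subseteq\Z^n$.
\begin{itemize}
\item $f$ is $(\psi,\nu,\PP)$-\textsl{approximable} if $|f(\vv)|\les\psi(\nu(\vv))$ for infinitely many $\vv\in\PP$.
\item $f$ is \textsl{uniformly} $(\psi,\nu,\PP)$-\textsl{approximable} if, for all large $T$, some $\vv\in\PP$ satisfies $\nu(\vv)\le T$ and $|f(\vv)|\les\psi(T)$.
\item $f$ is \textsl{homogeneous of degree} $(d_1,\dots,d_\ell)\in(\R_{>0})^\ell$ if $f_j(t\xx)=t^{d_j}f_j(\xx)$ for all $j$, all $\xx$, and all $t\ge0$. We then put $d:=d_1+\dots+d_\ell$.
\item $f$ is \textsl{nonsingular} if it is $C^1$ on $\R^n\smallsetminus\{\zero\}$, has a zero in that set, and has surjective derivative at every such zero.
\item $\psi$ is \textsl{nonincreasing} if $\psi_1,\dots,\psi_\ell$ are. We put $\Psi:=\psi_1\cdots\psi_\ell$.
\end{itemize}
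\end{defn}

We first state the theorem for $\SL$. The version for all groups of Siegel and Rogers type is Theorem \ref{main}.

\begin{thm}\label{simplemain}
Let $f:\R^n\to\R^\ell$ be homogeneous and nonsingular, let $\psi$ be nonincreasing, and let $\bxi\in\R^\ell$. For Haar-almost every $g\in\SL$, the following statements hold for all norms $\nu$.
\begin{itemize}
\item[\rm(i)] The function $(f-\bxi)\circ g$ is $(\psi,\nu,\Z^n_{\ne0})$-approximable if and only if $\displaystyle\int_1^\infty t^{n-d-1}\Psi(t)\dint t=\infty$.
\item[\rm(ii)] If $\displaystyle\sum_{k=1}^\infty\big[2^{k(n-d)}\Psi(2^k)\big]^{-1}<\infty$, then $(f-\bxi)\circ g$ is uniformly $(\psi,\nu,\Z^n_{\ne0})$-approximable.
\end{itemize}
\end{thm}

\begin{rmk}
Theorems \ref{simplemain} and \ref{main} contain \cite[Theorems 1.7 and 3.3]{KS2}. There the norm is fixed in advance, and $\psi$ must also be \textsl{regular}: $b\psi(t)\les\psi(at)$ for some $a>1$, some $b>0$, and all $t>0$. The assumption $d<n$ made there in (ii) follows from the convergence of the series. The two singular examples of \cite{KS2} need separate volume computations and are not treated here.
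\end{rmk}

\begin{rmk}
Let us say where the simplification lies. Passing from $\vv$ to $g\vv$ distorts the norm by a constant that depends on $g$. In \cite{KS2} this constant is moved outside $\psi$, so that $\psi$ is replaced by a multiple of itself. That step uses regularity and a lemma on regular functions, and it is organized through two notions of ``acceptability'' and a lemma for verifying them. We leave the constant inside $\psi$, where a linear substitution in the final integral removes it. All of that apparatus then becomes unnecessary.

There are two further savings. The almost sure counting theorem \cite[Theorem 2.9]{KS1} used in \cite{KS2} is replaced by the one-line inequality \eqref{miss}. Also, we estimate volumes on a solid shell instead of a sphere, so that no Riemannian geometry or polar coordinates appear, and part (ii) reduces to a single inclusion of sets. The proof of Theorem \ref{main} quotes only calculus and basic measure theory. To specialize it to $\SL$ we need, as does \cite{KS2}, the classical fact that this group satisfies the hypotheses (Theorem \ref{classical}).
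\end{rmk}

\begin{rmk}
The axioms below and the plan of combining them with a volume estimate are taken from \cite{KS1,KS2}. Inequality \eqref{miss} is a form of the random Minkowski theorem of Athreya--Margulis \cite{AM09}; see also \cite{Ath}. Its consequence for sets of infinite measure is noted in \cite{AM09}, and results of that kind go back to Rogers \cite{Rog} and Schmidt \cite{Sch}. The dyadic Borel--Cantelli argument and the idea of finding the volume by rescaling both appear in \cite{AM18}. The first half of the proof of Lemma \ref{shell} is a Euclidean version of the argument for \cite[Lemma 3.1 and Theorem 3.2]{KS2}. Finally, dilating the argument of a monotone function is a familiar device in Khintchine-type theorems.
\end{rmk}

\section{General results}\label{gen}

Let $G$ be a closed subgroup of $\ASL=\SL\ltimes\R^n$, acting on $\R^n$ by affine maps. Let $\PP\subseteq\Z^n$ be a set whose stabilizer $\Gamma=\{g\in G:g\PP=\PP\}$ is a lattice in $G$. We view $X=G/\Gamma$ as the space of all sets $\Lambda=g\PP$ and write $\mu$ for its invariant probability measure. A property that holds for $\mu$-almost every $\Lambda$ holds for $g\PP$ for Haar-almost every $g\in G$.

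\begin{defn}[{\cite[Definition 2.1]{KS1}}]
The group $G$ is of $\PP$-\textsl{Siegel type} if, for some $c>0$ and all bounded Borel sets $E\subset\R^n$,
\begin{equation}\label{siegel}
\int_X\#(\Lambda\cap E)\dint\mu(\Lambda)=c\,m(E).
\end{equation}
Given $r>1$, such a group is of $(\PP,r)$-\textsl{Rogers type} if, for some $D>0$ and all bounded Borel sets $E$ of positive measure,
\begin{equation}\label{rogers}
\int_X\big|\#(\Lambda\cap E)-c\,m(E)\big|^r\dint\mu(\Lambda)\le D\,m(E).
\end{equation}
\end{defn}

By monotone convergence, \eqref{siegel} extends to all Borel sets. When $\Lambda$ misses $E$, the integrand in \eqref{rogers} equals $(c\,m(E))^r$. Hence \eqref{rogers} implies, for the same sets $E$,
\begin{equation}\label{miss}
\mu\big(\{\Lambda:\Lambda\cap E=\varnothing\}\big)\le Dc^{-r}\,m(E)^{1-r}.
\end{equation}

The basic example is the following. The mean is due to Siegel \cite{Sie}, and the variance bound to Rogers \cite{Rog} for $n\ge3$ and to Athreya--Margulis \cite[\S4.2]{AM09} for $n=2$.

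\begin{thm}[{see \cite[Theorems 2.5, 2.6, and 2.8]{KS1}}]\label{classical}
For every $n\ge2$, the group $\SL$ is of $\Z^n_{\ne0}$-Siegel type, of $\Z^n_{\rm pr}$-Siegel type, and of $(\Z^n_{\rm pr},2)$-Rogers type.
\end{thm}

The next theorem converts volumes into Diophantine statements.

\begin{thm}\label{general}
Let $G$ be of $\PP$-Siegel type, let $F:\R^n\to\R^\ell$ be Borel measurable, and let $\psi$ be nonincreasing. For $\lambda,T>0$ put
\[
A_\lambda:=\big\{\xx:|F(\xx)|\les\psi(\lambda\|\xx\|)\big\},\qquad
B_\lambda(T):=\big\{\xx:|F(\xx)|\les\psi(T),\ \lambda\|\xx\|\le T\big\}.
\]
In {\rm(ii)} and {\rm(iii)}, assume also that $G$ is of $(\PP,r)$-Rogers type with $r>1$. For almost every $g\in G$, the following statements hold for all norms $\nu$.
\begin{itemize}
\item[\rm(i)] If $m(A_\lambda)<\infty$ for all $\lambda$, then $F\circ g$ is not $(\psi,\nu,\PP)$-approximable.
\item[\rm(ii)] If $m(A_\lambda)=\infty$ for all $\lambda$, then $F\circ g$ is $(\psi,\nu,\PP)$-approximable.
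\item[\rm(iii)] If for each $\lambda$ some tail of the series $\sum_k m\big(B_\lambda(2^k)\big)^{1-r}$ is finite, then $F\circ g$ is uniformly $(\psi,\nu,\PP)$-approximable.
\end{itemize}
\end{thm}

\begin{proof}
Every $g\in G$ is an invertible affine map. So for each $g$ and $\nu$ there is $N\in\N$ such that all but finitely many $\vv\in\Z^n$ satisfy
\begin{equation}\label{compare}
N^{-1}\|g\vv\|\le\nu(\vv)\le N\|g\vv\|.
\end{equation}
For these $\vv$, the monotonicity of $\psi$ gives
\begin{equation}\label{sandwich}
g\vv\in A_N\quad\Longrightarrow\quad|F(g\vv)|\les\psi(\nu(\vv))\quad\Longrightarrow\quad g\vv\in A_{1/N}.
\end{equation}
In each part we discard countably many null sets, none of which depends on $\nu$.

\smallskip
(i) By \eqref{siegel}, for almost every $g$ the set $g\PP\cap A_{1/N}$ is finite for all $N\in\N$. Now use the second implication in \eqref{sandwich}.

\smallskip
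(ii) For $N,R\in\N$, the set $\{\xx\in A_N:\|\xx\|>R\}$ has bounded Borel subsets of arbitrarily large measure. By \eqref{miss}, almost every $g\PP$ meets it. Thus for almost every $g$ the set $g\PP\cap A_N$ is infinite for all $N\in\N$. Now use the first implication in \eqref{sandwich}.

\smallskip
(iii) By \eqref{miss} and the Borel--Cantelli Lemma, almost every $g$ has this property: for each $N\in\N$, the set $g\PP$ meets $B_{2N}(2^k)$ for all large $k$. Fix such a $g$ and a norm $\nu$, and take $N$ as in \eqref{compare}. Given a large $T$, choose $k$ with $2^{k-1}<T\le2^k$ and $\vv\in\PP$ with $g\vv\in B_{2N}(2^k)$. Then $|F(g\vv)|\les\psi(2^k)\les\psi(T)$. If $\vv$ satisfies \eqref{compare}, then $\nu(\vv)\le N\|g\vv\|\le2^{k-1}<T$. Otherwise $\vv$ lies in a fixed finite set, and $\nu(\vv)\le T$ because $T$ is large.
\end{proof}

\begin{rmk}
This argument also yields the two abstract theorems of \cite{KS2}. Their acceptability hypotheses ensure that a volume condition valid for one norm is valid for every norm, and in particular for each $\lambda\|\cdot\|$. So (i) and (ii) contain \cite[Theorem 2.14]{KS2}. In \cite[Theorem 2.17]{KS2}, the sequence $2^k$ is replaced by an increasing sequence $u_k\to\infty$. The proof of (iii), run with $B_N(u_k)$, gives solutions at the times $T=u_k$ without using monotonicity. If $u_k\le Cu_{k-1}$ for a fixed $C\in\N$, then running it with $B_{CN}(u_k)$ gives solutions for all large $T$.
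\end{rmk}

\section{Applications of general results}\label{app}

\begin{standing}
In this section $f:\R^n\to\R^\ell$ is homogeneous and nonsingular, $\psi$ is nonincreasing, and $\bxi\in\R^\ell$. We put
\[
S:=\{\xx\in\R^n:1\le\|\xx\|\le2\},\qquad E(t,s):=\big\{\xx\in tS:|f(\xx)-\bxi|\les\psi(s)\big\}.
\]
\end{standing}

One volume estimate serves for both kinds of approximation.

\begin{lem}\label{shell}
There is $t_0>0$ such that $m\big(E(t,s)\big)\asymp t^{n-d}\,\Psi(s)$ uniformly in $t\ge t_0$ and $s\ge0$.
\end{lem}

\begin{proof}
We first show that, for all Borel sets $Q$ in a small enough neighborhood $V$ of $\zero\in\R^\ell$,
\begin{equation}\label{push}
m\big(S\cap f^{-1}(Q)\big)\asymp m(Q).
\end{equation}
Let $\zz\in S$ be a zero of $f$. Since $D_\zz f$ is surjective, there is a linear map $L:\R^n\to\R^{n-\ell}$ such that $(f,L)$ has invertible derivative at $\zz$. By the Inverse Function Theorem, $(f,L)$ maps some arbitrarily small open neighborhood $U_\zz$ of $\zz$ diffeomorphically onto a product $V_\zz\times W_\zz$ of bounded open boxes, with Jacobian bounded away from $0$ and $\infty$ in absolute value. Here $\zero\in V_\zz$. For $Q\subseteq V_\zz$, the image of $U_\zz\cap f^{-1}(Q)$ is $Q\times W_\zz$, so
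\[
m\big(U_\zz\cap f^{-1}(Q)\big)\asymp_\zz m(Q).
\]
By homogeneity, $f$ has a zero $\zz$ with $\|\zz\|=3/2$. Taking $U_\zz\subseteq S$ gives the lower bound in \eqref{push}. For the upper bound, cover the compact set $S\cap f^{-1}(\zero)$ by finitely many sets $U_\zz$. The rest of $S$ is compact and contains no zero of $f$, so it misses $f^{-1}(V)$ when $V$ is small. This proves \eqref{push}.

By homogeneity again,
\[
E(t,s)=t\,\big(S\cap f^{-1}(Q)\big),\qquad\text{where}\quad Q=\prod_{j=1}^\ell\left[\frac{\xi_j-\psi_j(s)}{t^{d_j}},\ \frac{\xi_j+\psi_j(s)}{t^{d_j}}\right].
\]
Since each $d_j$ is positive and $\psi(s)\les\psi(0)$, we have $Q\subseteq V$ for all large $t$, uniformly in $s$. As $m(Q)=2^\ell t^{-d}\,\Psi(s)$, the lemma follows from \eqref{push}.
\end{proof}

We can now prove the theorem in its general form.

\begin{thm}\label{main}
Let $G$ and $\PP$ be as in \S\ref{gen}, with $G$ of $\PP$-Siegel type and of $(\PP,r)$-Rogers type for some $r>1$. For almost every $g\in G$, the following statements hold for all norms $\nu$.
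\begin{itemize}
\item[\rm(i)] The function $(f-\bxi)\circ g$ is $(\psi,\nu,\PP)$-approximable if and only if $\displaystyle I:=\int_1^\infty t^{n-d-1}\Psi(t)\dint t$ is infinite.
\item[\rm(ii)] If $\displaystyle\sum_{k=1}^\infty\big[2^{k(n-d)}\Psi(2^k)\big]^{1-r}<\infty$, then $(f-\bxi)\circ g$ is uniformly $(\psi,\nu,\PP)$-approximable.
\end{itemize}
The case $I<\infty$ of {\rm(i)} does not require the Rogers hypothesis.
\end{thm}

\begin{proof}
We verify the hypotheses of Theorem \ref{general} for $F=f-\bxi$. Fix $\lambda>0$.

\smallskip
(i) A point $\xx\ne\zero$ lies in $tS$ exactly when $\|\xx\|/2\le t\le\|\xx\|$. By Tonelli's Theorem,
\[
(\log2)\,m(A_\lambda)=\int_0^\infty m(A_\lambda\cap tS)\,\frac{\mathrm{d}t}{t}.
\]
The range $t\le t_0$ contributes a finite amount, since $m(tS)\ll t^n$. Monotonicity of $\psi$ gives the inclusions $E(t,2\lambda t)\subseteq A_\lambda\cap tS\subseteq E(t,\lambda t)$, so by Lemma \ref{shell}
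\[
\int_{t_0}^\infty t^{n-d-1}\Psi(2\lambda t)\dint t\ \ll\ \int_{t_0}^\infty m(A_\lambda\cap tS)\,\frac{\mathrm{d}t}{t}\ \ll\ \int_{t_0}^\infty t^{n-d-1}\Psi(\lambda t)\dint t.
\]
A linear substitution shows that each outer integral is finite if and only if $I$ is. Thus, whatever $\lambda$ may be, $m(A_\lambda)$ is finite if and only if $I$ is. Parts (i) and (ii) of Theorem \ref{general} now apply.

\smallskip
(ii) We have $B_\lambda(T)\supseteq E\big(T/(2\lambda),T\big)$. By Lemma \ref{shell}, $m\big(B_\lambda(T)\big)\gg_\lambda T^{n-d}\,\Psi(T)$ for $T\ge2\lambda t_0$. Since $1-r<0$, part (iii) of Theorem \ref{general} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{simplemain}]
Combine Theorems \ref{classical} and \ref{main}. For the case $I<\infty$ of (i), take $\PP=\Z^n_{\ne0}$. For the remaining assertions, take $\PP=\Z^n_{\rm pr}$ and $r=2$, and note that $\Z^n_{\rm pr}\subset\Z^n_{\ne0}$.
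\end{proof}

\begin{rmk}
The case of a general nonincreasing $\psi$ does not follow from the regular case by passing to a smaller function. Let $\ell=1$ and $d\le n$. Choose $1=s_1<s_2<\cdots$ with $\int_{s_i}^{s_{i+1}}t^{n-d-1}\dint t\ge e^{s_i}$, which forces $s_i\to\infty$. Set $\psi=1$ on $[0,1)$ and $\psi=e^{-s_i}$ on $[s_i,s_{i+1})$. Then $I=\infty$. A regular nonincreasing function is bounded below by a power of $t$ for large $t$, so no such function lies below $\psi$.
\end{rmk}

\begin{thebibliography}{AM18}

\bibitem[Ath]{Ath} J.~S. Athreya, \textit{Random affine lattices}, Contemp. Math. \textbf{639} (2015); arXiv:1409.6355.

\bibitem[AM09]{AM09} J.~S. Athreya and G.~A. Margulis, \textit{Logarithm laws for unipotent flows, I}, J. Mod. Dyn. \textbf{3} (2009), 359--378.

\bibitem[AM18]{AM18} J.~S. Athreya and G.~A. Margulis, \textit{Values of random polynomials at integer points}, J. Mod. Dyn. \textbf{12} (2018), 9--16.

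\bibitem[BGH]{BGH} P. Bandi, A. Ghosh, and J. Han, \textit{A generic effective Oppenheim theorem for systems of forms}, J. Number Theory \textbf{218} (2021); arXiv:2003.06114.

\bibitem[GGN]{GGN} A. Ghosh, A. Gorodnik, and A. Nevo, \textit{Optimal density for values of generic polynomial maps}, Amer. J. Math. \textbf{142} (2020); arXiv:1801.01027.

\bibitem[KY]{KY} D. Kelmer and S. Yu, \textit{Values of random polynomials in shrinking targets}, Trans. Amer. Math. Soc. \textbf{373} (2020); arXiv:1812.04541.

\bibitem[KS1]{KS1} D. Kleinbock and M. Skenderi, \textit{Khintchine-type theorems for values of subhomogeneous functions at integer points}, Monatsh. Math. \textbf{194} (2021), 523--554.

\bibitem[KS2]{KS2} D. Kleinbock and M. Skenderi, \textit{Inhomogeneous Diophantine approximation for generic homogeneous functions}, arXiv:2205.01361. Numbering refers to the version dated August 2022.

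\bibitem[Mar]{Mar} G.~A. Margulis, \textit{Discrete subgroups and ergodic theory}, in: Number theory, trace formulas and discrete groups (Oslo, 1987), Academic Press, Boston, 1989, 377--398.

\bibitem[Rog]{Rog} C.~A. Rogers, \textit{Mean values over the space of lattices}, Acta Math. \textbf{94} (1955), 249--287.

\bibitem[Sch]{Sch} W.~M. Schmidt, \textit{A metrical theorem in geometry of numbers}, Trans. Amer. Math. Soc. \textbf{95} (1960), 516--529.

\bibitem[Sie]{Sie} C.~L. Siegel, \textit{A mean value theorem in geometry of numbers}, Ann. of Math. (2) \textbf{46} (1945), 340--347.

\end{thebibliography}

\end{document}
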